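\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\title{Sharp delocalization bounds for eigenbases of transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants and for all $q\in[2,+\infty]$, how well the eigenbases of vertex-transitive graphs can be delocalized in $L^q$. Every such graph with $n$ vertices has an orthonormal eigenbasis whose elements all have $\ell^q$ norm $O(\sqrt{\min(q,\log n)}\,n^{1/q-1/2})$. This improves the $L^q$ bound of Burq and Letrouit. Conversely, we construct expander Cayley graphs of bounded degree with an eigenspace in which every unit vector has $\ell^q$ norm at least of this order. The case $q=+\infty$ closes the $\log\log n$ gap left open by Sah, Sawhney and Zhao, and proves their conjecture on graphs of bounded degree.
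\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $G$ be a graph whose vertex set $V$ has $n$ elements. Its eigenvectors are those of its adjacency matrix $A$. For $u:V\to\mathbb{C}$ non-zero and $q\in[2,+\infty]$, we write
$$
\|u\|_q=\Bigl(\frac1n\sum_{x\in V}|u(x)|^q\Bigr)^{1/q},\qquad \beta_q(u)=\frac{\|u\|_q}{\|u\|_2},
$$
where $\|u\|_\infty=\max|u|$. Orthonormality and the bracket $\langle\cdot,\cdot\rangle$ refer to the counting measure, and $\|\cdot\|_{\ell^q}$ denotes the corresponding norms. Thus a unit vector satisfies $\|u\|_{\ell^q}=\beta_q(u)n^{1/q-1/2}$. The ratio $\beta_q(u)$ is at least $1$, is non-decreasing in $q$, and is small when $u$ is spread out.

The graph $G$ is vertex-transitive if any vertex can be sent to any other by an automorphism. Sah, Sawhney and Zhao \cite{SSZ} showed that such a graph has an orthonormal eigenbasis with $\beta_\infty\lesssim\sqrt{\log n}$, and that some Cayley graphs require $\beta_\infty\gtrsim\sqrt{\log n}/\log\log n$. Burq and Letrouit \cite{BL} gave an elementary proof of the upper bound, together with a version for finite $q$. We show that the right order, for every $q$, is $\sqrt{\min(q,\log n)}$. More precisely:
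\begin{enumerate}
\item Every vertex-transitive graph has \emph{one} eigenbasis which satisfies this bound for \emph{all} $q$.
\item There are \emph{expander Cayley graphs of bounded degree} with an eigenspace in which no vector does better, for any $q$.
\end{enumerate}
Point 1 follows from a short refinement of known concentration arguments. Point 2 requires a new construction and is the main contribution of the paper.

\subsection{Subgaussian eigenbases of vertex-transitive graphs}
Following \cite{BL}, let $\nu$ be the law of the eigenbasis obtained by choosing, independently in each real eigenspace, a Haar-distributed orthonormal basis.

\begin{theorem}[Subgaussian eigenbases]\label{t:upper}
Every vertex-transitive graph with $n\geq3$ vertices has a real orthonormal eigenbasis all of whose elements $u$ satisfy
\begin{equation}\label{e:upper}
\beta_q(u)\leq3\sqrt q\quad\text{for all }q\in[2,+\infty),\qquad \beta_\infty(u)\leq7\sqrt{\log n}.
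\end{equation}
Moreover, let $t\geq1$. With $\nu$-probability at least
\begin{equation}\label{e:proba}
\prod_{E}\bigl(1-2(\dim E)^{1-et^2}\bigr)>0,
\end{equation}
where $E$ runs over the eigenspaces of dimension at least $2$, the bound $\beta_q(u)\leq(2+t)\sqrt q$ holds for all basis vectors $u$ and all $q\in[2,+\infty)$.
\end{theorem}

For comparison, \cite[Theorem 1.1]{BL} gives $\beta_q\leq C\Lambda\sqrt q$ on the whole basis with probability at least $1-n\Lambda^{-q}$. This yields a basis only when $\Lambda>n^{1/q}$. Interpolating between $L^2$ and the $L^\infty$ bound of \cite{SSZ,BL} does better, and gives $\beta_q\lesssim(\log n)^{1/2-1/q}$. For fixed $q$, Theorem \ref{t:upper} removes all dependence on $n$.

If all multiplicities other than $1$ are at least $n^s$, with $0<s\leq 1$, then \eqref{e:proba} tends to $1$ for $t=s^{-1/2}$. In general, however, the bases of Theorem \ref{t:upper} are exceptional for $\nu$, and a typical basis does no better than the interpolation bound.

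\begin{proposition}\label{p:random}
There exist $c>0$ and abelian Cayley graphs with $n\to+\infty$ vertices such that, with $\nu$-probability tending to $1$, some basis vector $u$ satisfies $\beta_q(u)\geq c(\log n)^{1/2-1/q}$ for all $q\in[2,+\infty]$.
\end{proposition}

\subsection{Sharpness on expanders of bounded degree}
All our Cayley graphs are simple, undirected and unweighted. We denote by $\lambda_1\geq\lambda_2\geq\cdots$ the eigenvalues of $A$.

\begin{theorem}[Matching lower bound]\label{t:lower}
There exists $c>0$ such that, for every integer $k\geq2$, there is a Cayley graph $G_k$ with $n\in[2^k,2^{14k+24}]$ vertices and the following properties.
\begin{enumerate}[(i)]
\item Its degree is less than $2^{23}$, and $\lambda_1-\lambda_2\geq c$.
\item Every eigenvector $u$ associated with the smallest eigenvalue, real or complex, satisfies
$$
\beta_q(u)\geq c\sqrt{\min(q,\log n)}\qquad\text{for all }q\in[2,+\infty].
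$$
\end{enumerate}
\end{theorem}

In particular, every unit vector of this eigenspace has an entry of modulus at least $c\sqrt{\log n/n}$. The best previous lower bound, \cite[Theorem 1.2]{SSZ}, is smaller by a factor $\log\log n$ and uses graphs of unbounded degree. Closing the gap is posed as an open problem in \cite[Section 1.1]{SSZ}. It is also conjectured there \cite[Conjecture 1.5]{SSZ} that for some $D$, the $D$-regular Cayley graphs do not admit eigenbases with $\beta_\infty$ uniformly bounded. Infinitely many of the $G_k$ have the same degree, so Theorem \ref{t:lower} proves this conjecture, with the optimal rate. We have not tried to make the degree small.

\begin{corollary}\label{c:main}
Let $C_q(n)$ be the least number such that every vertex-transitive graph with at most $n$ vertices has an orthonormal eigenbasis on which $\beta_q\leq C_q(n)$. There is an absolute constant $c>0$ such that for all $n\geq3$ and $q\in[2,+\infty]$,
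$$
c\sqrt{\min(q,\log n)}\leq C_q(n)\leq7\sqrt{\min(q,\log n)}.
$$
\end{corollary}

Indeed, the upper bound is \eqref{e:upper}. For the lower bound, take the largest $k\geq 2$ with $2^{14k+24}\leq n$, or use $C_q(n)\geq1$ if there is none.

The construction also gives a negative answer to the first part of \cite[Question 1.6]{SSZ}, which asks whether Cayley graphs of nilpotent groups of bounded step have bounded eigenbases. Here we do not claim that the rate is optimal.

\begin{proposition}\label{p:nil}
There exist $c>0$ and infinitely many Cayley graphs of $2$-step nilpotent groups with an eigenspace whose non-zero elements all satisfy $\beta_\infty(u)\geq c(\log n)^{1/4}$.
\end{proposition}

\subsection{Proof techniques}
For Theorem \ref{t:upper}, we apply concentration of measure to the norm $\sup_q\|u\|_q/\sqrt q$. On an eigenspace of dimension $m$, the resulting tail bound is strong enough for a union bound over $m$ vectors. Different eigenspaces can then be treated separately.

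For Theorem \ref{t:lower}, we use, as in \cite{SSZ}, functions $g\mapsto\langle w,gv\rangle$ on a group of signed permutations, where $v$ is fixed and $w$ varies. In \cite{SSZ} the group contains all signed permutations and $v$ is spread over many scales. Each of these two features costs a factor $\sqrt{\log\log n}$. Our group has order $2^{O(k)}$ and acts on $2^{3k}$ coordinates. It permutes them $2$-transitively, and it can switch independently the rows and the columns of a certain $k\times k$ grid of coordinates. The vector $v$ lives on this grid. It is flat on most of it and has a peak at one corner. If $\|w\|_4$ is large, the peak detects it. If not, $2$-transitivity spreads $w$ evenly over the rows of a random image of the grid, and the row signs can be aligned. This last step is the mechanism of Littlewood's mixed norm inequality \cite{Lit} and of the Gale--Berlekamp switching game.

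To bound the degree, we show that these functions are exactly the solutions of a bounded system of linear equations, each with boundedly many terms. The equations produce $v$ from a single Dirac mass by a recursion, in the spirit of Kitaev's history states \cite{KSV}. A sum of squares of the equations is then encoded in a simple graph.

\subsection{Related results}

\subsubsection{Cayley graphs.} Besides \cite{SSZ,BL}, the papers \cite{MTZ,NSSZ} study quantum ergodicity of random eigenbases. The counterexample in \cite{NSSZ} exploits the many eigenspaces of a product with a long cycle, and so does our Proposition \ref{p:random}.

\subsubsection{Transitive sets.} Green \cite{Green} proved that a finite transitive subset of the unit sphere of $\R^d$ has width $O(1/\sqrt{\log d})$. The example showing that this is sharp is the one used in \cite{SSZ}. Our problem is different, because the width is compared with the cardinality of the set as well as with the dimension.

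\subsubsection{Spheres.} Burq and Lebeau \cite{BLe} used concentration of measure to obtain bases of spherical harmonics that are bounded in every $L^q$, $q<+\infty$. The proof of Theorem \ref{t:upper} follows their method and its adaptation to graphs in \cite{BL}. The recent preprint \cite{HWZZ} obtains uniformly bounded bases on spheres of dimension at least three. Theorem \ref{t:lower} rules out such a statement for finite homogeneous spaces.

\subsection{Organization of the paper}
Section \ref{s:prelim} contains two probabilistic lemmas. Section \ref{s:upper} proves Theorem \ref{t:upper} and Proposition \ref{p:random}. In Section \ref{s:space} we construct a space of functions with large $L^q$ norms. In Section \ref{s:graph} we realize it as an eigenspace, and prove Theorem \ref{t:lower} and Proposition \ref{p:nil}. The appendix states the two results that we quote.

\section{Preliminary computations}\label{s:prelim}

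\begin{lemma}\label{l:psi}
Let $E\subset\R^V$ be a subspace of dimension $m\geq2$ whose orthogonal projector $\Pi$ has all diagonal entries equal to $m/n$. Set $\Psi(u)=\sup_{2\leq q<+\infty}\|\sqrt n\,u\|_q/\sqrt q$. If $u$ is uniform on the unit sphere of $E$, then for all $t>0$,
$$
\mathbb{P}\bigl(\Psi(u)>2+t\bigr)\leq2m^{-et^2}.
$$
\end{lemma}

\begin{proof}
For $x\in V$, the vector $e_x=\sqrt{n/m}\,\Pi\delta_x$ is a unit vector of $E$, and
\begin{equation}\label{e:ex}
\sqrt n\,u(x)=\sqrt m\,\langle u,e_x\rangle\qquad\text{for all }u\in E.
\end{equation}
We first bound the median of $\Psi$. A standard Gaussian vector of $E$ can be written $\varrho u$, with $\varrho\geq 0$ independent of $u$ and $\E\varrho^{2j}\geq m^j$. By \eqref{e:ex}, the even moments of $\sqrt n\,u(x)$ are therefore at most those of a standard Gaussian variable. Hence
$$
Y=\frac1n\sum_{x\in V}e^{nu(x)^2/4}\qquad\text{satisfies}\qquad Y\geq1,\quad\E Y\leq\sqrt2.
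$$
The inequality $|y|^q\leq(2q/e)^{q/2}e^{y^2/4}$ gives $\|\sqrt n\,u\|_q\leq\sqrt q\,Y^{1/q}$, so $\Psi(u)\leq Y^{1/2}$. Thus $\mathbb{P}(\Psi(u)>2)\leq\sqrt2/4<1/2$, and the median is at most $2$.

Next we bound the Lipschitz constant. For any $u\in E$ we have $\|\sqrt n\,u\|_2=\|u\|_{\ell^2}$, and $\|\sqrt n\,u\|_\infty\leq\sqrt m\|u\|_{\ell^2}$ by \eqref{e:ex}. So $\|\sqrt n\,u\|_q\leq m^{1/2-1/q}\|u\|_{\ell^2}$. Since $e^y\geq ey$, we have $qm^{2/q}\geq2e\log m$. The norm $\Psi$ therefore satisfies $\Psi(u)\leq L\|u\|_{\ell^2}$ on $E$, with $L^2=m/(2e\log m)$. For $t\leq L$, Theorem \ref{t:levy} applied to $\Psi/L$ gives the bound $2e^{-mt^2/(2L^2)}=2m^{-et^2}$. For $t>L$ the event is empty.
\end{proof}

The second lemma collects standard moment inequalities.

\begin{lemma}\label{l:signs}
All random variables below are real and take finitely many values.
\begin{enumerate}[(i)]
\item If $Y$ is not identically zero, then $\E|Y|\geq(\E Y^2)^{3/2}(\E Y^4)^{-1/2}$.
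\item If $a_i,b_j$ are independent uniform signs and $c_{ij}\in\R$, then
$$\E\Bigl|\sum_{i,j}c_{ij}a_ib_j\Bigr|\geq\frac13\Bigl(\sum_{i,j}c_{ij}^2\Bigr)^{1/2}.$$
\item If the law of $(Z_1,\ldots,Z_p)$ is invariant under changing the sign of any coordinate, and $q\geq p$, then $(\E|\sum_lZ_l|^q)^{1/q}\geq\frac12\sum_l\E|Z_l|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) is H\"older's inequality $\E Y^2\leq(\E|Y|)^{2/3}(\E Y^4)^{1/3}$.

For (ii), set $Y_i=\sum_jc_{ij}b_j$ and $Z=\sum_ia_iY_i$. We use twice the inequality $\E(\sum_i c_ia_i)^4\leq3(\sum_i c_i^2)^2$, with Minkowski's inequality in between:
$$
\E Z^4\leq3\,\E\Bigl(\sum_iY_i^2\Bigr)^2\leq3\Bigl(\sum_i(\E Y_i^4)^{1/2}\Bigr)^2\leq9\Bigl(\sum_{i,j}c_{ij}^2\Bigr)^2=9(\E Z^2)^2.
$$
Then (i) applies.

For (iii), multiply the $Z_l$ by new independent uniform signs. These agree with the signs of the $Z_l$ with probability at least $2^{-p}$. Hence $\E|\sum_lZ_l|^q\geq2^{-p}\E(\sum_l|Z_l|)^q\geq2^{-q}(\sum_l\E|Z_l|)^q$.
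\end{proof}

\section{Subgaussian eigenbases}\label{s:upper}

\subsection{Proof of Theorem \ref{t:upper}}
Let $E$ be an eigenspace of dimension $m$. Its projector commutes with the automorphisms of $G$, so its diagonal is constant, equal to $m/n$. If $m=1$, the elements of $E$ have constant modulus and $\beta_q=1$.

If $m\geq2$, each of the $m$ vectors of a Haar-distributed basis of $E$ is uniform on the unit sphere. By Lemma \ref{l:psi}, they all satisfy $\Psi\leq2+t$ with probability at least $1-2m^{1-et^2}$. For $t\geq1$ this is at least $1-2^{2-e}>0$. Independence of the bases of the different eigenspaces gives \eqref{e:proba}.

Taking $t=1$, we obtain a basis with $\beta_q\leq3\sqrt q$ for all finite $q\geq 2$. For $q=2\log n$ this implies $\beta_\infty\leq n^{1/q}\beta_q\leq3\sqrt{2e\log n}\leq7\sqrt{\log n}$. \qed

\subsection{Proof of Proposition \ref{p:random}}
Let $N$ be large and $m=\lfloor\log N/(4\log9)\rfloor\geq4$. Let $G$ be the Cartesian product of the complete graph on $\Z/(m+1)\Z$ and the cycle on $\Z/N\Z$. Then $n=(m+1)N$ and $m\asymp\log n$.

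For $1\leq j<N/2$, the eigenvalue $-1+2\cos(2\pi j/N)$ has an eigenspace $E_j$ of dimension $2m$. This eigenspace contains a unit vector $\psi_j$ proportional to $(\delta_0-\frac1{m+1})\otimes\cos(2\pi j\,\cdot/N)$. Its restriction to the fibre $F=\{0\}\times\Z/N\Z$ has $\ell^2$ norm $\sqrt{m/(m+1)}\geq3/4$.

The unit sphere of $E_j$ can be covered by $9^{2m}\leq\sqrt N$ balls of radius $1/4$ centered on it. So the first basis vector of $E_j$ is within distance $1/4$ of $\psi_j$ with probability at least $N^{-1/2}$. These events are independent. With probability tending to $1$ one of them occurs, and the corresponding vector $u$ satisfies $\|u\mathbf 1_F\|_2\geq\frac12\|u\|_2$. Since $F$ has density $1/(m+1)$, H\"older's inequality gives $\beta_q(u)\geq\frac12(m+1)^{1/2-1/q}$. \qed

\section{A space of functions with large $L^q$ norms}\label{s:space}

\subsection{The group}
Fix $k\geq2$. Let $\F$ be the field with $2^k$ elements, and let $\alpha$ generate $\F^*$. Then $1,\alpha,\ldots,\alpha^{k-1}$ is a basis of $\F$ over $\F_2$. Set $X=\F^3$ and $H=\mathrm{SL}_3(\F)$.

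The group $H$ acts transitively on $X\setminus\{0\}$. It also acts transitively on the non-zero $\F_2$-linear forms $\ell:X\to\F_2$, since each of them is $x\mapsto\mathrm{Tr}_{\F/\F_2}(a\cdot x)$ for a unique $a\neq0$. Let $\mathcal A$ be the group of maps $x\mapsto\gamma x+y$ with $\gamma\in H$ and $y\in X$. It is $2$-transitive on $X$. Let $\Omega$ be the multiplicative group of functions $\e(x)=\pm(-1)^{\ell(x)}$, where $\ell$ is any $\F_2$-linear form. It is stable under composition with elements of $\mathcal A$. Therefore the orthogonal maps $g$ of $\R^X$ defined by
\begin{equation}\label{e:g}
g\delta_x=\e(x)\delta_{\sigma x},\qquad(\sigma,\e)\in\mathcal A\times\Omega,
\end{equation}
form a group $\Gamma$, of order $2|X|^2|H|\leq2^{14k+1}$. We regard $\mathcal A$, $H$ and $\Omega$ as subgroups of $\Gamma$. We write $z=-\mathrm{Id}\in\Gamma$, and $M_\ell\in\Gamma$ for multiplication by $(-1)^\ell$.

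\subsection{The vector}
Let $r=\lceil\log_4k\rceil\leq k-1$. For $0\leq i,j<k$, set
$$
\phi_i=\max(2^{r-i},1),\qquad y_{ij}=(\alpha^i,\alpha^j,0)\in X,\qquad v=\sum_{0\leq i,j<k}\phi_i\phi_j\,\delta_{y_{ij}}.
$$
Since $k\leq4^r<4k$, we have
\begin{equation}\label{e:phi}
\phi_i\geq1,\qquad\phi_0^2\geq k,\qquad\sum_i\phi_i^2\leq\tfrac43\,4^r+k\leq7k.
\end{equation}
For $w,v'\in\R^X$, define $f_{w,v'}:\Gamma\to\R$ by $f_{w,v'}(g)=\langle w,gv'\rangle$. Our space is
$$
\mathcal E=\{f_{w,v}:w\in\R^X\}.
$$

\subsection{The lower bound}
The norms $\|\cdot\|_q$ below refer to the uniform probability on $\Gamma$ or on $X$.

\begin{proposition}\label{p:large}
Every non-zero $f\in\mathcal E$ satisfies $\beta_q(f)\geq\frac1{120}\sqrt{\min(q,k)}$ for all $q\in[2,+\infty]$.
\end{proposition}

\begin{proof}
Write $f=f_{w,v}$, with $\|w\|_2=1$. If $g$ is uniform in $\Gamma$, then $\sigma$ and $\e=\pm(-1)^\ell$ in \eqref{e:g} are independent and uniform. Set $a_i=\e(\alpha^i,0,0)$ and $b_j=(-1)^{\ell(0,\alpha^j,0)}$. The $2k$ vectors $(\alpha^i,0,0)$, $(0,\alpha^j,0)$ are linearly independent over $\F_2$. So the $a_i,b_j$ are independent uniform signs, independent of $\sigma$. Since $\e(y_{ij})=a_ib_j$,
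\begin{equation}\label{e:chaos}
f(g)=\sum_{i,j}a_ib_j\,\phi_i\phi_j\,w(\sigma y_{ij}).
\end{equation}
The products $a_ib_j$ are orthonormal and each $\sigma y_{ij}$ is uniform in $X$. Hence
\begin{equation}\label{e:L2}
\|f\|_2=\sum_i\phi_i^2\leq7k.
\end{equation}
Also $\E(a_0b_0f\mid\sigma)=\phi_0^2\,w(\sigma y_{00})$, so Jensen's inequality gives
\begin{equation}\label{e:peak}
\|f\|_q\geq k\|w\|_q.
\end{equation}

Since $\beta_q$ is non-decreasing and at least $1$, we may assume $4\leq q\leq k$. Let $p=\lfloor q\rfloor\geq q/2$. By \eqref{e:L2}, and because $84\sqrt2<120$, it is enough to show that
\begin{equation}\label{e:goal}
\|f\|_q\geq\frac{k\sqrt p}{12}.
\end{equation}

\emph{First case: $\|w\|_4^4>p$.} Jensen's inequality for the probability measure with density $w^2$ gives $\|w\|_4^4\leq\|w\|_q^{2q/(q-2)}$. Thus $\|w\|_q\geq p^{1/2-1/q}\geq\sqrt p/2$, since $p^{1/q}\leq q^{1/q}\leq2$. Then \eqref{e:goal} follows from \eqref{e:peak}.

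\emph{Second case: $\|w\|_4^4\leq p$.} Partition $\{0,\ldots,k-1\}$ into $p$ sets $I_1,\ldots,I_p$, each of size at least $\lfloor k/p\rfloor\geq k/(2p)$. Set
$$
Z_l=\sum_{i\in I_l}\sum_ja_ib_j\phi_i\phi_jw(\sigma y_{ij}),\qquad U_l=\sum_{i\in I_l}\sum_jw(\sigma y_{ij})^2,\qquad N_l=k|I_l|.
$$
Then $\E U_l=N_l$, and $N_l\geq k\geq p$. For distinct $y,y'\in X$, the pair $(\sigma y,\sigma y')$ is uniform among pairs of distinct points. Since $\sum_xw(x)^2=|X|$ and $\sum_xw(x)^4\geq|X|$,
$$
\E\,w(\sigma y)^2w(\sigma y')^2=\frac{|X|^2-\sum_xw(x)^4}{|X|(|X|-1)}\leq1.
$$
It follows that $\E U_l^2\leq N_l\|w\|_4^4+N_l^2\leq2N_l^2$. We apply Lemma \ref{l:signs}(ii) conditionally on $\sigma$, using $\phi_i\geq1$, and then Lemma \ref{l:signs}(i) to $\sqrt{U_l}$. This gives
$$
\E|Z_l|\geq\frac13\,\E\sqrt{U_l}\geq\frac13\sqrt{\frac{N_l}2}\geq\frac k{6\sqrt p}.
$$
Changing the signs $a_i$ for $i\in I_l$ changes the sign of $Z_l$ and leaves the other $Z_{l'}$ unchanged. Since $f=\sum_lZ_l$, Lemma \ref{l:signs}(iii) gives \eqref{e:goal}.
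\end{proof}

\section{From local equations to Cayley graphs}\label{s:graph}

We work in the group algebra $\R[\Gamma]$, whose unit is the identity element $1$ of $\Gamma$. Note that $z\neq-1$ in this algebra. For $b=\sum_sb(s)s$, we set
$$
|b|_1=\sum_s|b(s)|,\qquad b^*=\sum_sb(s)s^{-1},\qquad(R(b)f)(g)=\sum_sb(s)f(gs).
$$
The norm $|\cdot|_1$ is submultiplicative, $R$ is an algebra homomorphism, and $R(b^*)$ is the transpose of $R(b)$. Let $\rho(b)$ denote the natural action of $b$ on $\R^X$. Then
\begin{equation}\label{e:intertwine}
R(b)f_{w,v'}=f_{w,\rho(b)v'}.
\end{equation}

\subsection{Local equations for $\mathcal E$}
Let $T\in\Gamma$ be the translation by $y_{00}$. It is an involution and sends $\delta_{y_{00}}$ to $\delta_0$.

\begin{lemma}\label{l:b}
There exists $b\in\Z[\Gamma]$, invertible in $\R[\Gamma]$, such that $|b|_1\leq256$ and $\rho(b)v=64\phi_0^2\,\delta_0$.
\end{lemma}

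\begin{proof}
Define $\F_2$-linear forms $\mu,\mu'$ on $\F$ by their values on the basis $(\alpha^i)_{0\leq i<k}$:
$$
\mu(\alpha^i)=1\iff i\leq k-2,\qquad\mu'(\alpha^i)=1\iff i<r.
$$
For $d\in\{1,2\}$ and $\omega\in\F$, let $s_d(\omega)$ and $s_d'$ be the elements of $\Omega$ given by $x\mapsto(-1)^{\mu(\omega x_d)}$ and $x\mapsto(-1)^{\mu'(x_d)}$, where $x=(x_1,x_2,x_3)$. Let $\Delta_1=\mathrm{diag}(\alpha,1,\alpha^{-1})$ and $\Delta_2=\mathrm{diag}(1,\alpha,\alpha^{-1})$, which belong to $H$. Set
$$
B_d=\tfrac18(3+s_d')(1-s_d(1)),\qquad Q_d=\Delta_dB_d,\qquad b=64\,T(1-Q_2)(1-Q_1).
$$
Each $8(1-Q_d)$ has integer coefficients and norm at most $16$. So $b\in\Z[\Gamma]$ and $|b|_1\leq256$.

The operator $\rho(B_1)$ multiplies $\delta_{y_{ij}}$ by $1/2$ if $i<r$, by $1$ if $r\leq i\leq k-2$, and by $0$ if $i=k-1$. Therefore
$$
\rho(Q_1)(\phi_i\delta_{y_{ij}})=\begin{cases}\phi_{i+1}\delta_{y_{i+1,j}}&\text{if }i\leq k-2,\\0&\text{if }i=k-1.\end{cases}
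$$
The sum over $i$ telescopes, and $\rho(1-Q_1)v=\phi_0\sum_j\phi_j\delta_{y_{0j}}$. The same computation in the second index shows that $\rho(1-Q_2)$ sends this vector to $\phi_0^2\delta_{y_{00}}$. Hence $\rho(b)v=64\phi_0^2\delta_0$.

To prove that $b$ is invertible, we check that $Q_d$ is nilpotent in $\R[\Gamma]$. For $J=2^k-1$,
$$
Q_d^J=\Delta_d^J\prod_{j=0}^{J-1}\Delta_d^{-j}B_d\Delta_d^j.
$$
The factors of the product lie in the commutative algebra $\R[\Omega]$, and the $j$-th one is divisible by $1-s_d(\alpha^j)$. The powers $\alpha^j$ run over $\F^*$, which contains the three distinct elements $1$, $\alpha$ and $1+\alpha$. With $s=s_d(1)$ and $s'=s_d(\alpha)$, we have $s_d(1+\alpha)=ss'$. So the product is divisible by $(1-s)(1-s')(1-ss')$. This element is zero, because $s$ and $s'$ commute and have square $1$.
\end{proof}

Let $\Sigma_0\subset\Gamma$ consist of the twelve elementary matrices $e_{ij}(1)$, $e_{ij}(\alpha)$, $1\leq i\neq j\leq3$, and of one element $M_{\ell_0}$ with $\ell_0\neq0$. All thirteen are involutions.

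\begin{proposition}\label{p:h}
There exists $h=h^*\in\Z[\Gamma]$ with $|h|_1\leq56\cdot2^{16}$ such that $R(h)$ is positive semidefinite and $\ker R(h)=\mathcal E$.
\end{proposition}

\begin{proof}
The relation $[e_{ij}(a),e_{jl}(a')]=e_{il}(aa')$, for distinct $i,j,l$, shows that the twelve matrices generate $H$. Every $M_\ell$ with $\ell\neq0$ is conjugate to $M_{\ell_0}$ under $H$. So $\Sigma_0$ generates the group of all $\gamma M_\ell$, which is the stabilizer of the vector $\delta_0$ in $\Gamma$. Consider
$$
\mathcal E_0=\{f\in\R^\Gamma:\ R(1+z)f=0\text{ and }R(1-s)f=0\text{ for all }s\in\Sigma_0\}.
$$
A function belongs to $\mathcal E_0$ if and only if $f(g)$ is an odd function of $g\delta_0\in\{\pm\delta_x:x\in X\}$. In other words, $\mathcal E_0=\{f_{w,\delta_0}:w\in\R^X\}$.

Let $b$ be given by Lemma \ref{l:b}. By \eqref{e:intertwine} we have $R(b)\mathcal E=\mathcal E_0$. As $R(b)$ is invertible, $f\in\mathcal E$ if and only if $R(b)f\in\mathcal E_0$. We may thus take
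$$
h=b^*\Bigl((1+z)^*(1+z)+\sum_{s\in\Sigma_0}(1-s)^*(1-s)\Bigr)b,
$$
which satisfies $|h|_1\leq14\cdot4\cdot256^2$.
\end{proof}

\subsection{Removing signs and multiplicities}
The next lemma holds for any finite group $\Gamma$. Given a power of two $M$, let $W$ be the $\F_2$-vector space with $2M$ elements. Fix a non-trivial character $\xi$ of $W$, and set $W_\pm=\xi^{-1}(\pm1)$.

\begin{lemma}\label{l:simple}
Let $h=h^*\in\Z[\Gamma]$ be such that $R(h)$ is positive semidefinite with non-zero kernel. Let $\Sigma\subset\Gamma\setminus\{1\}$ be symmetric, and assume $M>|h|_1+2|\Sigma|$. Then there is a symmetric set $S\subset\Gamma\times W$, not containing the identity, such that:
\begin{enumerate}[(i)]
\item $|S|<2M$, $S$ contains $\{1\}\times W_-$, and $S$ meets $\{s\}\times W$ for every $s\in\Sigma$;
\item the eigenspace of the smallest eigenvalue of the Cayley graph of $(\Gamma\times W,S)$ is $\{f\otimes\xi:f\in\ker R(h)\}$.
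\end{enumerate}
\end{lemma}

\begin{proof}
For $s\neq1$, choose $S_s\subset W$ with $\max(h(s),0)+\mathbf 1_\Sigma(s)$ elements in $W_+$ and $\max(-h(s),0)+\mathbf 1_\Sigma(s)$ elements in $W_-$. Make the same choice for $s$ and $s^{-1}$. Then $\sum_{t\in S_s}\xi(t)=h(s)$ and $\sum_{s\neq1}|S_s|<M$. Set $S_1=W_-$ and $S=\{(s,t):t\in S_s\}$. This set is symmetric, avoids the identity and satisfies (i).

For each character $\eta$ of $W$, the adjacency operator sends $f\otimes\eta$ to $(A_\eta f)\otimes\eta$, where
$$
A_\eta=\Bigl(\sum_{t\in W_-}\eta(t)\Bigr)\mathrm{Id}+\sum_{s\neq1}\Bigl(\sum_{t\in S_s}\eta(t)\Bigr)R(s).
$$
If $\eta\neq\xi$, the first coefficient is $0$ or $M$, and the second term has operator norm less than $M$. So all eigenvalues of $A_\eta$ are greater than $-M$. On the other hand, $A_\xi=R(h)-(M+h(1))\mathrm{Id}$. The number $h(1)$ is a diagonal entry of $R(h)$, hence non-negative. The smallest eigenvalue of $A_\xi$ is therefore $-M-h(1)\leq-M$, with eigenspace $\ker R(h)$. This proves (ii).
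\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}
We apply Lemma \ref{l:simple} to the element $h$ of Proposition \ref{p:h}, with $\Sigma=\Sigma_0\cup\{T\}$ and $M=2^{22}>56\cdot2^{16}+28$. The resulting graph $G_k$ has degree less than $2^{23}$, and $n=2^{23}|\Gamma|\in[2^k,2^{14k+24}]$ vertices. In particular $\log n\leq19k$.

The real eigenvectors of the smallest eigenvalue are the $f\otimes\xi$ with $f\in\mathcal E\setminus\{0\}$, and $\beta_q(f\otimes\xi)=\beta_q(f)$. Proposition \ref{p:large} gives (ii) for them. If $u$ is a complex eigenvector, its real or its imaginary part $u'$ satisfies $\|u'\|_2\geq\|u\|_2/\sqrt2$. Then $\beta_q(u)\geq\beta_q(u')/\sqrt2$, and (ii) holds in general.

It remains to prove the spectral gap. We use the standard bounded product argument (see for instance \cite{KLN}). Below, $C$ denotes constants independent of $k$. Let $F$ be a real function on $\Gamma\times W$ with mean zero. For $g\in\Gamma\times W$, set
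$$
\theta(g)=\|R(g)F-F\|_{\ell^2},\qquad\theta_S=\max_{s\in S}\theta(s).
$$
Then $\theta(gg')\leq\theta(g)+\theta(g')$ and $\theta(g^{-1})=\theta(g)$. Every element of $W$ is a sum of at most two elements of $W_-$. By Lemma \ref{l:simple}(i), we get $\theta\leq2\theta_S$ on $W$ and $\theta\leq3\theta_S$ on $\Sigma$.

Evaluation at $\alpha$ makes $H$ a quotient of $\mathrm{EL}_3(\F_2[t])$. By Theorem \ref{t:T}, the component of $F$ orthogonal to the $R(H)$-invariant functions has norm at most $3\theta_S/\kappa$. Hence $\theta\leq6\theta_S/\kappa$ on $H$. Every non-trivial translation is conjugate to $T$ under $H$, and every non-trivial $M_\ell$ is conjugate to $M_{\ell_0}$. Moreover $z$ is the commutator of $T$ and $M_\ell$ when $\ell(y_{00})=1$. Each element of $\Gamma$ is the product of a translation, an element of $H$, some $M_\ell$ and a power of $z$. Therefore $\theta\leq C\theta_S$ on $\Gamma\times W$.

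The average of $R(g)F$ over $g$ is zero, so $\|F\|_{\ell^2}\leq C\theta_S$. Finally,
$$
\langle(|S|-A)F,F\rangle=\frac12\sum_{s\in S}\theta(s)^2\geq\frac{\theta_S^2}2\geq\frac{\|F\|_{\ell^2}^2}{2C^2}.
$$
This gives $\lambda_1-\lambda_2\geq1/(2C^2)$, and in particular $G_k$ is connected. \qed

\subsection{Proof of Proposition \ref{p:nil}}
Let $\Gamma'\subset\Gamma$ be generated by $\Omega$ and the translations. It has order $2|X|^2$, and its commutator subgroup $\{1,z\}$ is central. Let $\Phi w$ be the restriction of $f_{w,v}$ to $\Gamma'$, and let $f=\Phi w$ with $\|w\|_2=1$. Formulas \eqref{e:chaos}, \eqref{e:L2} and \eqref{e:peak} remain valid, with $\sigma$ a uniform translation.

In \eqref{e:chaos}, fix $\sigma$ and $b_0=1$, average over $b_1,\ldots,b_{k-1}$, and choose the $a_i$ so that all remaining terms are non-negative. This gives $\|f\|_\infty\geq\phi_0\sum_i|w(\sigma y_{i0})|$. Averaging over $\sigma$, we get $\|f\|_\infty\geq k^{3/2}\|w\|_1$. Together with \eqref{e:peak} and $\|w\|_1\|w\|_\infty\geq1$, this yields $\|f\|_\infty^2\geq k^{5/2}$. Thus $\beta_\infty(f)\geq k^{1/4}/7$.

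By \eqref{e:L2}, $\Phi^\top\Phi=\tau\,\mathrm{Id}$, where $\tau=2|X|\,\|v\|_{\ell^2}^2$ is an integer. Also $\Phi\Phi^\top=R(\pi)$, where $\pi=\sum_{s\in\Gamma'}\langle v,sv\rangle s\in\Z[\Gamma']$. So $h=\tau-\pi$ satisfies $h=h^*$ and $|h|_1\leq2^{O(k)}$, and $R(h)$ is positive semidefinite with kernel equal to the range of $\Phi$. We apply Lemma \ref{l:simple} with $\Sigma=\Gamma'\setminus\{1\}$ and $M\leq2^{O(k)}$. The group $\Gamma'\times W$ is $2$-step nilpotent of order $2^{O(k)}$, and the eigenspace of the smallest eigenvalue has the required property. Complex eigenvectors are handled as before. \qed

\appendix
\section{Concentration on spheres and property (T)}

The first statement is L\'evy's lemma, in the form of \cite[Theorem 14.3.2]{Mat}.

\begin{theorem}\label{t:levy}
Let $F$ be a $1$-Lipschitz function on the unit sphere of $\R^m$, with median $\mathcal M$ for the uniform probability $\mathbb{P}$. Then $\mathbb{P}(F>\mathcal M+t)\leq2e^{-mt^2/2}$ for all $t\in[0,1]$.
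\end{theorem}

The second one is property (T) for the group $\mathrm{EL}_3(\F_2[t])$ generated by the elementary matrices over $\F_2[t]$. It goes back to Kazhdan and is a special case of \cite[Theorem 1.1]{EJ}. We state it for the generating set formed by the twelve matrices $e_{ij}(1)$, $e_{ij}(t)$. It is used only for the spectral gap in Theorem \ref{t:lower}(i).

\begin{theorem}\label{t:T}
There exists $\kappa>0$ with the following property. In any unitary representation of $\mathrm{EL}_3(\F_2[t])$ without non-zero invariant vectors, every vector $F$ is moved a distance at least $\kappa\|F\|$ by one of these twelve matrices.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BLe} N. Burq and G. Lebeau, \emph{Injections de Sobolev probabilistes et applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 917--962.

\bibitem{BL} N. Burq and C. Letrouit, \emph{Delocalized eigenvectors of transitive graphs and beyond}, arXiv:2407.12384.

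\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. 179 (2010), 303--347.

\bibitem{Green} B. Green, \emph{On the width of transitive sets: bounds on matrix coefficients of finite groups}, Duke Math. J. 169 (2020), 551--578.

\bibitem{HWZZ} M. He, P. Wang, F. Zhang and Z. Zhu, \emph{Uniformly bounded real spherical harmonic bases in dimensions three and higher}, arXiv:2611.41316.

\bibitem{KLN} M. Kassabov, A. Lubotzky and N. Nikolov, \emph{Finite simple groups as expanders}, Proc. Natl. Acad. Sci. USA 103 (2006), 6116--6119.

\bibitem{KSV} A. Kitaev, A. Shen and M. Vyalyi, \emph{Classical and Quantum Computation}, Graduate Studies in Mathematics 47, Amer. Math. Soc., 2002.

\bibitem{Lit} J. E. Littlewood, \emph{On bounded bilinear forms in an infinite number of variables}, Quart. J. Math. 1 (1930), 164--174.

\bibitem{MTZ} M. Magee, J. Thomas and Y. Zhao, \emph{Quantum unique ergodicity for Cayley graphs of quasirandom groups}, Comm. Math. Phys. (2023), arXiv:2204.10642.

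\bibitem{Mat} J. Matou\v sek, \emph{Lectures on Discrete Geometry}, Graduate Texts in Mathematics 212, Springer, 2002.

\bibitem{NSSZ} A. Naor, A. Sah, M. Sawhney and Y. Zhao, \emph{Cayley graphs that have a quantum ergodic eigenbasis}, Israel J. Math. 256 (2023), 599--617.

\bibitem{SSZ} A. Sah, M. Sawhney and Y. Zhao, \emph{Cayley graphs without a bounded eigenbasis}, Int. Math. Res. Not. (2022), arXiv:2005.04502.

\end{thebibliography}

\end{document}
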